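\documentclass[reqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cit}[theorem]{Citation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cantor}{\mathfrak{C}}
\newcommand{\tree}{\mathcal{T}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\F}{F}

\numberwithin{equation}{section}

\begin{document}

\title[Embedding self-similar groups into simple R--N groups]{Embedding self-similar groups\\ into simple R\"over--Nekrashevych groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
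We give a short proof of Zaremsky's theorem that finitely presented self-similar groups embed in finitely presented simple groups. For any self-similar group $G$, we write down a self-similar action of $G\times G$ whose R\"over--Nekrashevych group is itself simple. There is then no need to pass to a commutator subgroup, which was the source of difficulty in the original proof. The only results we quote are Higman's theorem that $V_n$ is simple for even $n$ and Scott's theorem on finite presentability.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Boone and Higman \cite{boone74} conjectured that a finitely generated group whose word problem is solvable can always be realized as a subgroup of a finitely presented simple group. Groups acting on rooted trees have played a part in this problem since Scott's work on $\GL_n(\Z)$ \cite{scott84general,scott84}; the history is told in \cite{bbmz_survey}. The purpose of this note is to give a simpler proof of the following result of Zaremsky \cite[Theorem~1.1]{zaremsky}, which he used to verify the conjecture for finitely generated subgroups of $\GL_n(\Q)$.

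\begin{theorem}\label{thrm:main}
If $G$ is a finitely presented self-similar group, then $G$ embeds in a finitely presented simple group. In particular, $G$ satisfies the Boone--Higman conjecture.
\end{theorem}

The natural candidate for the simple group is the R\"over--Nekrashevych group $V_d(G)$ (Definition~\ref{def:rn}). It contains $G$, and it is finitely presented by a theorem of Scott, but it can have infinite abelianization. The proof in \cite{zaremsky} deals with this in several stages. Using Nekrashevych's formula for the abelianization and an eigenvalue argument, it finds a new action of $G$ for which the abelianization is finite. The commutator subgroup is then finitely presented, is simple by another theorem of Nekrashevych, and contains a finite index subgroup of $G$. Finally, $G$ itself is recovered from the Kaloujnine--Krasner theorem and a proposition on embedding wreath products in the commutator subgroup.

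We replace all of these stages by one explicit wreath recursion, \eqref{eq:recursion} below. The point is to change the group as well as the action.

\begin{theorem}\label{thrm:simple}
Let $G\le\Aut(\tree_d)$ be any self-similar group, and let $n\ge d+2$ be even. Then $G\times G$ has a faithful self-similar action on $\tree_n$ for which $V_n(G\times G)$ is simple.
\end{theorem}

We add two letters to the alphabet, at which the states of $(g,h)$ are $(g,h)$ and $(h,g)$. In a proper quotient of $V_n(G\times G)$, every element of $G\times G$ becomes equal to the product of its states, and two cancellations show that this kills $G\times G$. The recursion is the same for all $G$, and no finiteness hypothesis is involved. Theorem~\ref{thrm:main} follows at once from Scott's theorem. Quoting \cite[Theorem~4.15]{skipper19} instead, one also recovers the remark in \cite{zaremsky} that a self-similar group of type $\F_k$ embeds in a simple group of type $\F_k$.

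\medskip

Several ingredients are borrowed. The strategy of enlarging the alphabet to control the abelianization is that of \cite{zaremsky}; other ways of making the abelianization finite, for special actions, appear in \cite{skipper19,zaremsky_dehn,llosa25}. A letter at which every element is its own state is the ``persistence'' of Skipper, Witzel and Zaremsky \cite{skipper19}, introduced there to construct quasi-retractions. Proposition~\ref{prop:quotient} is a weak form of Nekrashevych's results \cite[Theorems~4.7 and~4.8]{nekrashevych18}, and we prove it directly, using the double commutator trick of Higman and Epstein \cite{higman54,epstein70}. What is new, to our knowledge, is the recursion on $G\times G$ and the resulting Theorem~\ref{thrm:simple}.

As a remark, a proof of the full Boone--Higman conjecture has recently been given in a preprint of OpenAI \cite{openai}. This also implies Theorem~\ref{thrm:main}, since finitely presented self-similar groups are residually finite and so have solvable word problem. That route is far more elaborate, and we make no use of it.

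\medskip

In Section~\ref{sec:ssrn} we fix notation, state the two results we quote, and describe the proper quotients of R\"over--Nekrashevych groups. Both theorems are proved in Section~\ref{sec:proof_main}. Section~\ref{sec:example} illustrates the construction and is not needed for the proofs.

\section{Self-similar groups and their R\"over--Nekrashevych groups}\label{sec:ssrn}

For $d\ge 2$, let $\tree_d$ be the rooted tree of finite words in the letters $1,\dots,d$, and let $\Cantor_d=\{1,\dots,d\}^\N$ be its boundary. The \emph{cone} $\Cantor_d(w)$ consists of the infinite words with prefix $w$. Groups act on the left, $e$ denotes the identity element, and $[s,t]=sts^{-1}t^{-1}$. We regard automorphisms of $\tree_d$ also as homeomorphisms of $\Cantor_d$.

Each $g\in\Aut(\tree_d)$ determines a permutation $\sigma_g\in S_d$ and \emph{states} $g_1,\dots,g_d\in\Aut(\tree_d)$ by the rule $g(iw)=\sigma_g(i)\,g_i(w)$. We record this as the \emph{wreath recursion} $g\leftrightarrow\sigma_g(g_1,\dots,g_d)$. Composing two automorphisms gives
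\begin{equation}\label{eq:product}
\sigma_{gg'}=\sigma_g\sigma_{g'}\qquad\text{and}\qquad (gg')_i=g_{\sigma_{g'}(i)}\,g'_i\text{.}
\end{equation}

\begin{definition}[Self-similar]\label{def:ss}
A group $G\le\Aut(\tree_d)$ is \emph{self-similar} if it contains the states of all its elements.
\end{definition}

As in \cite{zaremsky}, no transitivity is required.

\begin{definition}[R\"over--Nekrashevych group]\label{def:rn}
For self-similar $G\le\Aut(\tree_d)$, the group $V_d(G)$ consists of the homeomorphisms of $\Cantor_d$ given by
\[
u_j\omega\mapsto w_j\,f_j(\omega)\qquad(1\le j\le k,\ \omega\in\Cantor_d)\text{,}
\]
where $\Cantor_d(u_1),\dots,\Cantor_d(u_k)$ and $\Cantor_d(w_1),\dots,\Cantor_d(w_k)$ are partitions of $\Cantor_d$ and $f_1,\dots,f_k\in G$.
\end{definition}

These groups are due to Scott \cite{scott84general}, R\"over \cite{roever99} and Nekrashevych \cite{nekrashevych04}. Taking $k=1$ shows that $G\le V_d(G)$. The elements with all $f_j=e$ form the Higman--Thompson group $V_d$. We need two classical facts, both of which are also used in \cite{zaremsky}.

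\begin{cit}\cite{higman74}\label{cit:higman}
If $n$ is even, then $V_n$ is a non-abelian simple group.
\end{cit}

\begin{cit}\cite[Theorem~2]{scott84general}\label{cit:fp}
If $H\le\Aut(\tree_n)$ is self-similar and finitely presented, then $V_n(H)$ is finitely presented.
\end{cit}

For a finite word $w$ and $f\in V_n(H)$, let $\iota_w(f)$ send $w\omega$ to $wf(\omega)$ and fix every point outside $\Cantor_n(w)$. Then $\iota_w$ is an injective endomorphism of $V_n(H)$ that takes $V_n$ into $V_n$, and $\iota_u\circ\iota_w=\iota_{uw}$. Viewing $S_n$ as the subgroup of $V_n$ that permutes the first letter, the wreath recursion of $x\in H$ becomes the identity
\begin{equation}\label{eq:expand}
x=\sigma_x\,\iota_1(x_1)\cdots\iota_n(x_n)\text{.}
\end{equation}

\begin{proposition}\label{prop:quotient}
Let $n$ be even, let $H\le\Aut(\tree_n)$ be self-similar, and let $N$ be a non-trivial normal subgroup of $V_n(H)$. Then there is a surjective homomorphism $\pi\colon H\to V_n(H)/N$ such that $\pi(x)=\pi(x_1)\cdots\pi(x_n)$ for all $x\in H$.
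\end{proposition}

\begin{proof}
First we show that $V_n\le N$. Take $e\ne f\in N$ and a cone $\Cantor_n(w)$ disjoint from its image under $f$, and choose non-commuting $s,t\in\iota_w(V_n)$. The element $c=fs^{-1}f^{-1}$ is supported in $f(\Cantor_n(w))$, so it commutes with $t$. Since $sc=[s,f]\in N$, we get $e\ne[s,t]=[sc,t]\in N\cap V_n$. Hence $V_n\le N$ by Citation~\ref{cit:higman}.

Next let $u$ and $w$ be non-empty words. The complements of $\Cantor_n(u)$ and $\Cantor_n(w)$ are disjoint unions of $|u|(n-1)$ and $|w|(n-1)$ cones respectively, and subdividing a cone raises the count by $n-1$. The two complements can therefore be partitioned into equally many cones, so some $v\in V_n$ sends $u\omega$ to $w\omega$ for all $\omega$. Then $v\iota_u(x)v^{-1}=\iota_w(x)$ for all $x\in H$. As $v\in N$, the homomorphism
\[
\pi\colon H\to V_n(H)/N\text{,}\qquad \pi(x)=\iota_w(x)N\text{,}
\]
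does not depend on the non-empty word $w$.

By Definition~\ref{def:rn}, and by \eqref{eq:expand} in the case $k=1$, every element of $V_n(H)$ is an element of $V_n$ times a product of elements $\iota_w(x)$ with $w$ non-empty and $x\in H$. Thus $\pi$ is surjective. Finally, applying $\iota_1$ to \eqref{eq:expand} gives $\iota_1(x)=\iota_1(\sigma_x)\,\iota_{11}(x_1)\cdots\iota_{1n}(x_n)$, which modulo $N$ reads $\pi(x)=\pi(x_1)\cdots\pi(x_n)$.
\end{proof}

\section{Proof of the main results}\label{sec:proof_main}

\begin{proof}[Proof of Theorem~\ref{thrm:simple}]
Let $H=G\times G$. For $(g,h)\in H$ with $g\leftrightarrow\sigma_g(g_1,\dots,g_d)$, we impose the wreath recursion
\begin{equation}\label{eq:recursion}
(g,h)\leftrightarrow\sigma_g\big((g_1,e),\dots,(g_d,e),\ (g,h),\ (h,g),\ (e,e),\dots,(e,e)\big)\text{,}
\end{equation}
where $\sigma_g$ fixes the letters greater than $d$, and the last $n-d-2$ entries (if any) are trivial. In other words, $(g,h)$ fixes the empty word, and on longer words it is defined recursively by
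\[
(g,h)(iw)=
\begin{cases}
\sigma_g(i)\,(g_i,e)(w) & \text{if } i\le d\text{,}\\
i\,(g,h)(w) & \text{if } i=d+1\text{,}\\
i\,(h,g)(w) & \text{if } i=d+2\text{,}\\
iw & \text{if } i>d+2\text{.}
\end{cases}
\]
Induction on word length shows that this is an action of $H$ on $\tree_n$. Indeed, for $i\le d$ the inductive step is \eqref{eq:product}, and for $i>d$ it holds because the identity map, the swap of coordinates and the trivial map are endomorphisms of $H$.

Again by induction, every word $w$ in the letters $1,\dots,d$ satisfies $(g,h)(w)=g(w)$. Hence $(g,h)$ also sends $(d+2)w$ to $(d+2)h(w)$. So if $(g,h)$ acts trivially then $g=h=e$, and the action is faithful. All the states in \eqref{eq:recursion} lie in $H$, so $H\le\Aut(\tree_n)$ is self-similar.

Now let $N$ be a non-trivial normal subgroup of $V_n(H)$. By Proposition~\ref{prop:quotient}, there is a surjective homomorphism $\pi\colon H\to V_n(H)/N$ with
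\begin{equation}\label{eq:key}
\pi(g,h)=\pi(g_1,e)\cdots\pi(g_d,e)\,\pi(g,h)\,\pi(h,g)\qquad\text{for all } g,h\in G\text{.}
\end{equation}
Setting $g=e$ gives $\pi(e,h)=\pi(e,h)\,\pi(h,e)$, so $\pi(h,e)$ is trivial for every $h\in G$. In particular the first $d$ factors on the right of \eqref{eq:key} are always trivial, which leaves $\pi(g,h)=\pi(g,h)\,\pi(h,g)$. Thus $\pi(h,g)$ is trivial for all $g,h\in G$. Since $\pi$ is surjective, $N=V_n(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:main}]
Say $G\le\Aut(\tree_d)$, choose an even $n\ge d+2$, and let $G\times G$ act on $\tree_n$ as in Theorem~\ref{thrm:simple}. We have embeddings
\[
G\hookrightarrow G\times G\hookrightarrow V_n(G\times G)\text{,}
\]
and the last group is simple. Since $G$ is finitely presented, so is $G\times G$, and hence so is $V_n(G\times G)$ by Citation~\ref{cit:fp}.
\end{proof}

\section{An example}\label{sec:example}

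We finish with a small case in which the original R\"over--Nekrashevych group is not virtually simple.

\begin{example}\label{ex:odometer}
Let $G=\langle a\rangle\cong\Z$ act on $\tree_2$ as the odometer, $a\leftrightarrow(1\ 2)(e,a)$. The abelianization of $V_2(G)$ is $\Z$, by \cite[Theorem~4.8]{nekrashevych18}. With $s=(a,e)$, $t=(e,a)$ and $n=4$, the recursion \eqref{eq:recursion} becomes
\[
s\leftrightarrow(1\ 2)(e,s,s,t)\text{,}\qquad t\leftrightarrow(e,e,t,s)\text{.}
\]
In a proper quotient of $V_4(\Z^2)$, the relation $\pi(t)=\pi(t)\pi(s)$ kills $s$, and then $\pi(s)=\pi(s)^2\pi(t)$ kills $t$. Thus $V_4(\Z^2)$ is a finitely presented simple group.
\end{example}

The same mechanism explains why the second copy of $G$ helps in general. Summing states defines an endomorphism $A$ of the abelianization of $G$, and for even $d$ the abelianization of $V_d(G)$ is the cokernel of $A-I$ \cite[Theorem~4.8]{nekrashevych18}. In \cite{zaremsky} this map is replaced by $mA-I$, which has finite cokernel for suitable $m$ when $G$ is finitely generated. The recursion \eqref{eq:recursion} replaces it by
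\[
\begin{pmatrix}A&I\\ I&0\end{pmatrix}\text{,}
\]
which, like a round of a Feistel cipher, is invertible whatever $A$ is.

\end{document}
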